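\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cML}{\mathcal{ML}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Bending laminations of anti-de Sitter quasicircles]{A characterization of the bending laminations of anti-de Sitter quasicircles}
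\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which pairs of measured laminations on the disk are the bending laminations of the convex hull of a quasicircle in $\partial AdS^3$. A non-zero pair occurs if and only if every geodesic crosses it, every ideal point where a positive mass of leaves ends is surrounded by an infinite mass of leaves, and the two laminations do not form arbitrarily heavy grids. The quasicircle can be parameterized quasi-symmetrically if and only if the laminations are bounded and satisfy an inequality between extremal lengths. The same inequality decides whether a composition of two left earthquakes has a fixed point in the universal Teichm\"uller space. Merlin and Schlenker had proved existence for bounded pairs that strongly fill. Without the condition on grids, the pair is still realized by a curve which may contain light-like segments, and these cannot always be avoided.
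\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Boxes and quasi-symmetric homeomorphisms}

We identify $\partial_\infty\HH^2$ with $\RP^1$. Homeomorphisms of this circle are assumed to preserve the orientation. Let $\cG$ be the space of unoriented complete geodesics of $\HH^2$, and write $\overline{ab}$ for the geodesic with endpoints $a,b$.

Four distinct, cyclically ordered points define a \emph{box} $B=[a,b]\times[c,d]\subset\cG$, made of the geodesics joining $[a,b]$ to $[c,d]$. The \emph{opposite box} is $B^\perp=[b,c]\times[d,a]$. The \emph{core} of $B$ is the common perpendicular segment of $\overline{ab}$ and $\overline{cd}$, and $L(B)$ is its length. The box is \emph{symmetric} if $L(B)=L(B^\perp)$.

A homeomorphism $h$ is \emph{quasi-symmetric} if $L(hB)$ is bounded as $B$ ranges over the symmetric boxes; this is the usual condition on cross-ratios. Such homeomorphisms, up to post-composition by M\"obius maps, form the universal Teichm\"uller space $\cT$.

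\subsection{Measured laminations in the hyperbolic plane}

For a measure $\lambda$ on $\cG$ and a geodesic, ray or segment $\gamma$, let $i(\gamma,\lambda)$ be the mass of the geodesics crossing $\gamma$ transversally. Let $\|\lambda\|$ be the supremum of $i(\gamma,\lambda)$ over unit segments. A \emph{measured lamination} is a Radon measure on $\cG$ whose support contains no two crossing geodesics. These form a space $\cML$, with the weak-$*$ topology, and those with $\|\lambda\|<\infty$ form the subspace $\cML_b$ of \emph{bounded} laminations.

Given a pair $(\lambda_+,\lambda_-)$, we always write $\lambda=\lambda_++\lambda_-$, and we call the pair non-zero if $\lambda\ne0$. Following \cite{MS}, the pair \emph{strongly fills} if $i(\gamma,\lambda)\to\infty$ uniformly as the length of the segment $\gamma$ tends to infinity. We replace this notion by the following one.

\begin{defi}
The \emph{extremal length} of a box $B$ with respect to $\lambda$ is
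\[
\Ext_\lambda(B)=\inf_\alpha\int_\cG i(\ell,\alpha)^2\,d\lambda(\ell),
\]
where $\alpha$ ranges over the probability measures on $B$. The pair $(\lambda_+,\lambda_-)$ is \emph{balanced} if there is a constant $C$ such that, for every symmetric box $B$,
\[
0<\Ext_\lambda(B)\le C\,\Ext_\lambda(B^\perp).
\]
\end{defi}

Bounded pairs that strongly fill are balanced, but a balanced pair can even have finite total mass. See Section \ref{sc:examples}.

\subsection{Fixed points of compositions of earthquakes}

Let $E^l_\mu$ and $E^r_\mu$ be the boundary values of the left and right earthquakes along $\mu$. Each $\mu\in\cML_b$ acts on $\cT$ by $\cE^l(\mu)(h)=E^l_{h_*\mu}\circ h$, and by the analogous map $\cE^r(\mu)$.

\begin{introthm}\label{tm:earthquakes}
Let $(\lambda_+,\lambda_-)$ be a non-zero pair in $\cML_b$. The map $\cE^l(\lambda_-)\circ\cE^l(\lambda_+)$ has a fixed point in $\cT$ if and only if the pair is balanced.
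\end{introthm}

\subsection{Curves in the boundary of anti-de Sitter space}

The boundary of $AdS^3$ is the torus $\RP^1\times\RP^1$. An \emph{achronal meridian} is a simple closed curve in this torus along which both coordinates are weakly increasing and have degree one. Its horizontal and vertical segments are \emph{light-like}. A horizontal and a vertical segment with a common endpoint form a \emph{sawtooth}. A meridian is \emph{acausal} if it is the graph of a homeomorphism, and it is a \emph{quasicircle} if this homeomorphism is quasi-symmetric. A \emph{parameterized quasicircle} is a map $u=(h,k):\RP^1\to\partial AdS^3$ with $h$ and $k$ quasi-symmetric.

\subsection{Bending laminations on the boundary of the convex hull}

The convex hull $CH(\Gamma)$ of a meridian $\Gamma$ has a future and a past boundary. Where they are space-like, these surfaces are bent along measured laminations, which we regard as measures on pairs of points of $\Gamma$. If $h,k$ are homeomorphisms, we say that $u=(h,k)$ \emph{realizes} $(\lambda_+,\lambda_-)$ when $u_*\lambda_+$ and $u_*\lambda_-$ are the future and past bending laminations of its image.

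Merlin and Schlenker \cite{MS} proved that a bounded pair that strongly fills is realized by a parameterized quasicircle. They also observed that this hypothesis is not necessary. Here is the exact condition.

\begin{introthm}\label{tm:param}
A non-zero pair in $\cML$ is realized by a parameterized quasicircle if and only if it is bounded and balanced. In that case, every realization whose image is a quasicircle is a parameterized quasicircle.
\end{introthm}

If no regularity is required of the parameterization, the answer is more elementary.

\begin{introthm}\label{tm:quasi}
A non-zero pair $(\lambda_+,\lambda_-)$ in $\cML$ has a realization whose image is a quasicircle if and only if the following conditions hold.
\begin{enumerate}
\item Every complete geodesic $g$ satisfies $i(g,\lambda)>0$.
\item If the leaves ending at a point $x\in\RP^1$ have positive $\lambda$-mass, then the rays ending at $x$ have infinite intersection with $\lambda$.
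\item The quantity $\min\bigl(\lambda_+(B),\lambda_-(B^\perp)\bigr)$ is bounded over all boxes $B$.
\end{enumerate}
\end{introthm}

Condition (3) holds for all bounded pairs. It can be dropped if light-like segments are allowed.

\begin{introthm}\label{tm:general}
A non-zero pair in $\cML$ which has a realization satisfies (1) and (2). Conversely, suppose that a pair satisfies (1) and (2). Then there are an achronal meridian $\Gamma$ and a continuous monotone map $\pi:\Gamma\to\RP^1$ of degree one such that:
\begin{itemize}
\item $\pi$ is constant on light-like segments, and each fibre is a point, a light-like segment or a sawtooth;
\item $\pi$ sends the future and past bending laminations of $\Gamma$ to $\lambda_+$ and $\lambda_-$.
\end{itemize}
\end{introthm}

In the last assertion, the line joining the two ends of a sawtooth has no image in $\cG$ and is disregarded.

\subsection{Related results}

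\subsubsection*{Closed surfaces}
The link between earthquakes and $AdS^3$ is due to Mess \cite{Mess}. For laminations that fill a closed surface, existence was proved by Bonsante and Schlenker \cite{BS}, and uniqueness by Prosanov, Schlenker and Smith \cite{PSS}. The corresponding results for quasifuchsian manifolds are due to Bonahon and Otal \cite{BO} and to Dular and Schlenker \cite{DuS}.

\subsubsection*{Quasicircles}
The closest work is \cite{MS}, where the necessity of (1) is noted and an inequality like (3) is used to bound the width of convex hulls. We borrow from it the idea of splitting leaves into pieces of equal weight, in order to apply the theorem of Danciger, Maloni and Schlenker on ideal polyhedra \cite{DMS}. The main new steps are Lemma \ref{lm:collapse}, which controls the limit using only (1), and the length--area estimate of Proposition \ref{pr:ext}. Our proofs do not rely on the results of \cite{MS}.

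\subsubsection*{Extremal length and quadratic differentials}
The definition of $\Ext_\lambda$ is modelled on the description of modulus by probability measures on families of curves \cite{ADS,AP}. Combinatorial extremal length plays a comparable role for circle packings \cite{HS}. Sagman and \v Sari\'c \cite{SS} show that, among pairs of finite Dirichlet integral, condition (1) characterizes the horizontal and vertical laminations of integrable quadratic differentials.

\subsection{Examples and limitations}

All our conditions are unchanged when $\lambda_+$ and $\lambda_-$ are multiplied by positive constants, or by Borel functions bounded away from $0$ and $\infty$. No criterion with this property can describe all acausal meridians. Indeed, Section \ref{ssc:fan} gives a pair satisfying (1) and (2) such that $(t\lambda_+,t\lambda_-)$ has a realization exactly when $t\le1$. So the light-like segments in Theorem \ref{tm:general} are needed. When (3) fails, we do not decide in general whether they occur. We also do not address uniqueness.

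\section{Background material}

Below, $c$ and $C$ are positive constants which may change from line to line.

\subsection{Shadows and boxes}\label{ssc:boxes}

Given $p\in\HH^2$, the visual angle at $p$ identifies $\RP^1$ with $\R/2\pi\mathbb Z$. The \emph{shadow} $I_\ell$ of a geodesic $\ell$ is the open arc that $\ell$ separates from $p$. If $p\in\ell$, we choose a side of $\ell$ and treat $p$ as lying on that side. If $x\in I_\ell$ and the ray from $p$ to $x$ meets $\ell$ at $q$, then
\begin{equation}\label{eq:shadow}
|I_\ell|=4\arctan e^{-d(p,\ell)},\qquad \dist(x,\partial I_\ell)\le 2e^{-d(p,q)}.
\end{equation}
On $I_\ell=(-\theta,\theta)$, the unit speed translation along $\ell$ is generated by $X_\ell(y)=(\cos y-\cos\theta)/\sin\theta$. This function is concave, whence
\begin{equation}\label{eq:speed}
\tfrac12\dist(y,\partial I_\ell)\le X_\ell(y)\le \dist(y,\partial I_\ell)\qquad(y\in I_\ell).
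\end{equation}

The cores of $B$ and $B^\perp$ cross at their common midpoint, the \emph{center} of $B$, and
\[
\sinh(L(B)/2)\sinh(L(B^\perp)/2)=1.
\]
If $L(B)\ge L_0$, every geodesic of $B$ passes within a distance $R(L_0)$ of every point of the core. Consequently $\min(\lambda(B),\lambda(B^\perp))\le C\|\lambda\|$, so bounded pairs satisfy (3).

\subsection{Earthquakes}\label{ssc:earthquakes}

An earthquake is given by an isometry $A_p$ on the stratum (leaf or complementary region) containing each point $p$. It is \emph{normalized at $p$} if $A_p=\id$; when $p$ is on a leaf, we use the limiting isometry from the chosen side. We lift the boundary value of a normalized earthquake to $\R$ so that it has fixed points. We use the following classical facts.

\begin{enumerate}
\item[(E1)] Every homeomorphism $\phi$ is the boundary value of a left and of a right earthquake, with unique measures. For a normalized earthquake, $\phi\ge\id$ in the left case and $\phi\le\id$ in the right case. The translation length of $A_p^{-1}A_q$ is at least the mass of the leaves separating $p$ from $q$. An earthquake can be performed first along a part of finite mass of its measure, and then along the image of the rest. See \cite{Th}.

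\item[(E2)] The measure $\mu$ is bounded if and only if $\phi$ is quasi-symmetric, with uniform bounds in both directions. Boundedness is preserved by quasi-symmetric maps. See \cite{Th,GHL,Sa1}.

\item[(E3)] Suppose that $\mu_n\to\mu$ on the geodesics meeting an open convex set $H$. Then the isometries $A_p^{-1}A_q$ of $\mu_n$ converge to those of $\mu$, for $p,q\in H$ off the atoms of $\mu$. If $H=\HH^2$ and the $\|\mu_n\|$ are bounded, the normalized boundary values converge as well. See \cite{EM} and \cite[Lemmas 3.1 and 3.2]{Sa2}.
\end{enumerate}

An earthquake increases $d(p,q)$ by at most $i([p,q],\mu)$. Applying this also to its inverse, and using (E2), we see that an earthquake with $\|\mu\|\le M$ is a quasi-isometry with constants depending only on $M$. Hence there are $c,C$ and $\beta\in(0,1)$, depending only on $M$, such that its normalized boundary value satisfies
\begin{equation}\label{eq:holder}
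c\left(\frac{|J|}{|I|}\right)^{1/\beta}\le\frac{|\phi(J)|}{|\phi(I)|}\le C\left(\frac{|J|}{|I|}\right)^{\beta}
\qquad\text{for all arcs }J\subset I.
\end{equation}

For a lamination with finitely many leaves, normalized at $p$, the point $\phi(x)$ is found as follows. List the leaves whose shadow contains $x$, from the innermost to the outermost. Starting from $x$, flow along each $X_\ell$ in turn (along $-X_\ell$ for a right earthquake), for a time equal to the weight of $\ell$. This monotone path ends at $\phi(x)$. We call it the \emph{trajectory} of $x$.

\subsection{Convex hulls of meridians}\label{ssc:hulls}

We refer to \cite{Mess,BB,BSe,DiS} for this material. The space-like planes of $AdS^3$ are bounded by the graphs of M\"obius maps, and the time-like planes by the graphs of orientation-reversing M\"obius maps. A divergent sequence of M\"obius maps gives, after extraction, a light-like plane in the limit. Such a plane is bounded by a horizontal and a vertical circle.

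Let $\Gamma$ be an achronal meridian which does not bound a light-like plane. It lies in an affine chart, where $CH(\Gamma)$ is a compact convex set meeting $\partial AdS^3$ only along $\Gamma$. A time-like plane meets $\Gamma$ in exactly two points and separates the two complementary arcs. A light-like support plane touches $\Gamma$ along a point, a light-like segment or a sawtooth.

A space-like support plane on the future side corresponds to a M\"obius map $A$ whose lifted graph touches $\Gamma$ from below. Let $S_A\subset\HH^2$ be the convex hull of the first coordinates of the contact points. Over the part of the future boundary where all support planes are space-like, the map equal to $A$ on $S_A$ is a left earthquake, and its measure is twice the bending measure. The past boundary gives a right earthquake in the same way. In particular \cite[Proposition 22]{Mess}, $u=(h,k)$ realizes $(\lambda_+,\lambda_-)$ if and only if, up to post-composition by M\"obius maps,
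\begin{equation}\label{eq:mess}
k\circ h^{-1}=E^l_{\mu_+}=E^r_{\mu_-},\qquad\text{where }\mu_\pm=2h_*\lambda_\pm .
\end{equation}

\subsection{Two elementary estimates}

For a cyclically ordered quadruple $Q=(x,y,z,w)$, put
\[
s(Q)=\log\left|\frac{(y-x)(z-w)}{(z-y)(x-w)}\right|.
\]
This equals $\log|y/w|$ when $x=0$ and $z=\infty$. It increases when $y$ or $w$ moves in the positive direction. Estimates like the next one are classical; compare \cite{BoS}.

\begin{lemma}\label{lm:shear}
An earthquake of total mass $m$ changes $s(Q)$ by at most $2m$. Moreover
\[
s(E^r_\mu Q)\le s(Q)+2\,i(\overline{xz},\mu),\qquad s(E^l_\mu Q)\ge s(Q)-2\,i(\overline{xz},\mu),
\]
whenever the earthquake in question extends to a homeomorphism.
\end{lemma}

\begin{proof}
The left earthquake of weight $m$ along $\overline{0\infty}$ has all its difference quotients in $[1,e^m]$. This gives the first claim for one leaf, and then in general by composition and (E3).

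For the second claim, first perform the earthquake along the leaves crossing $\overline{xz}$. After that, the image of $\overline{xz}$ lies in the closure of a stratum of the remaining lamination. Normalized on this stratum, the remaining earthquake fixes the first and third points, and moves the other two in the direction given by (E1).
\end{proof}

\begin{defi}
A pair $(\mu_+,\mu_-)$ in $\cML_b$ has \emph{defect at most $\eps$} if $E^l_{\mu_+}=\psi\circ E^r_{\mu_-}$, where $\psi$ is obtained by shearing along the sides of an ideal polygon by amounts at most $\eps$. For $\eps=0$, this means that $\psi$ is a M\"obius map.
\end{defi}

\begin{lemma}\label{lm:two}
Let $(\mu_+,\mu_-)$ have defect at most $\eps$. Normalize $\phi_+=E^l_{\mu_+}$ and $\phi_-=E^r_{\mu_-}$ at the same point $p$, and set $\Delta=\phi_+-\phi_-\ge0$. If $\dist(\phi_-(x),\phi_-(z))\ge\eta+4\eps$ with $\eta>0$, then
\[
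\max\Delta\le C(\eta)\bigl(\Delta(x)+\Delta(z)+\eps\bigr).
\]
\end{lemma}

\begin{proof}
Write $\phi_+=A\psi\phi_-$, with $A$ M\"obius and $\psi$ a shear along the sides of a polygon, normalized at $p$. At most two sides separate $p$ from a given ideal point, and $X_\ell\le1$, so $|\psi-\id|\le2\eps$. Thus $D=A-\id$ satisfies $|D\circ\psi\circ\phi_--\Delta|\le2\eps$. In particular $\min D\ge-2\eps$.

In the disk model, $D(y)=\theta+2\arg\zeta$, where $\zeta=1+we^{-iy}$ and $|w|=\sin\gamma$ with $0\le\gamma<\pi/2$. So $\osc D=4\gamma$, and for a suitable $y_0$,
\[
D(y)-\min D=2(\arg\zeta+\gamma)\ge\operatorname{Im}(e^{i\gamma}\zeta)=|w|\bigl(1-\cos(y-y_0)\bigr)\ge\frac{\osc D}{2\pi}\bigl(1-\cos(y-y_0)\bigr).
\]
One of $\psi\phi_-(x)$ and $\psi\phi_-(z)$ is at distance at least $\eta/2$ from $y_0$. Hence $\osc D\le C(\eta)(\Delta(x)+\Delta(z)+\eps)$. Finally, $\max\Delta\le\Delta(x)+\osc D+4\eps$.
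\end{proof}

\section{Ideal polyhedra and approximation of laminations}\label{sc:approx}

\subsection{Ideal polyhedra with prescribed dihedral angles}

The \emph{equator} of a convex ideal polyhedron in $AdS^3$ is the Hamiltonian cycle separating its future faces from its past faces.

\begin{theorem}[{\cite[Theorem 1.4]{DMS}}]\label{tm:dms}
Consider a $3$-connected graph in the sphere, with a Hamiltonian cycle, and a real function $\theta$ on its edges. Assume that:
\begin{enumerate}
\item[(a)] $\theta$ is negative on the cycle and positive on the other edges;
\item[(b)] the sum of $\theta$ around each vertex is zero;
\item[(c)] the sum of $\theta$ is positive along each simple circuit of the dual graph which crosses the cycle exactly twice and does not bound a face.
\end{enumerate}
Then the graph is the $1$-skeleton of a convex ideal polyhedron in $AdS^3$, with the cycle as equator and with exterior dihedral angles $\theta$.
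\end{theorem}

\subsection{Approximation of a pair of laminations}

A \emph{grid} in a pair $(\lambda_+,\lambda_-)$ of finite laminations consists of non-empty sets $X$ and $Y$ of leaves of $\lambda_+$ and $\lambda_-$, such that each leaf of $X$ crosses each leaf of $Y$. Its \emph{weight} is $\min(\lambda_+(X),\lambda_-(Y))$. The leaves of $X$ lie between two extreme ones, so there is a box $B$ with $X\subset B$ and $Y\subset B^\perp$.

\begin{prop}\label{pr:approx}
Let $\lambda_\pm\in\cML$. There are $\eps_n\to0$ and finite laminations $\lambda^n_\pm\to\lambda_\pm$, whose leaves have weight $\eps_n$ and pairwise distinct endpoints, with the following properties.
\begin{itemize}
\item The weighted leaves of $\lambda^n_+$ and $\lambda^n_-$ are the future and past edges of an ideal polyhedron $P_n$, whose equator follows the cyclic order and has all its angles equal to $-\eps_n/2$.
\item If (3) holds, the weights of the grids of $(\lambda^n_+,\lambda^n_-)$ are bounded independently of $n$.
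\end{itemize}
\end{prop}

\begin{proof}
\textbf{1st step: finite laminations.} Restrict $\lambda_\pm$ to the $n$-th set of a compact exhaustion of $\cG$, and take a large independent sample from each restriction. The empirical measures converge weakly, and uniformly on boxes by the Glivenko--Cantelli theorem. We thus get finite laminations with rational weights, converging to $\lambda_\pm$, which give mass at most $\lambda_\pm(B)+1$ to each box $B$. Call their leaves positive and negative \emph{chords}. Where several chords share an endpoint, move their ends slightly apart, in the order which creates no crossing.

\textbf{2nd step: connectedness.} Cover the circle by an even number, at least four, of arcs, each overlapping only its two neighbours. Give them alternating signs. We can arrange that each endpoint of a chord lies in exactly one arc, of the sign opposite to that of the chord, and that no arc contains two such endpoints. Add the chords subtending these arcs, with positive rational weights of sum less than $1/n$.

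Chords of the same sign are still disjoint. Consecutive new chords cross, and each old chord crosses a new one. So the \emph{crossing graph}, in which two chords are adjacent if they cross, is connected.

\textbf{3rd step: equal weights.} Split each chord into at least two nearby parallel chords, all of one weight $\eps_n\le1/n$. This defines $\lambda^n_\pm$, and $\lambda^n_\pm\to\lambda_\pm$ if the perturbations are small enough. Apart from chords of total weight less than $1$, a grid of $(\lambda^n_+,\lambda^n_-)$ comes from a grid of the sample. This proves the assertion on grids.

\textbf{4th step: the polyhedron.} Every chord now has a parallel copy, so the crossing graph stays connected after any one chord is removed. Divide the endpoints into two complementary arcs, each containing at least two of them. We claim that at least two chords join the two arcs. Otherwise, after removing at most one chord, all the others would lie over the same arc, by connectedness. The other arc would then contain at most one endpoint.

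Draw the positive and negative chords in the two hemispheres bounded by the circle, and give weight $-\eps_n/2$ to the edges of the circle. We get a simple trivalent graph satisfying (a) and (b). Every edge cut contains at least two edges of the circle, and by the claim it cannot consist of only two. So the graph is $3$-edge-connected and, being trivalent, $3$-connected.

In each hemisphere the dual graph is a tree. A circuit as in (c) therefore crosses two non-adjacent edges of the circle, and exactly the chords separating them. Its sum is at least $2\eps_n-\eps_n>0$. So Theorem \ref{tm:dms} applies.
\end{proof}

Let $h_n$ be a homeomorphism sending each endpoint of a leaf to the first coordinate of the corresponding vertex of $P_n$, and put $\mu^n_\pm=2(h_n)_*\lambda^n_\pm$. Each face of $P_n$ defines a M\"obius map. The maps of two faces meeting at an angle $\theta$ differ by a translation of length $2|\theta|$ along their common edge. The future and past faces thus give earthquakes
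\[
\phi^n_+=E^l_{\mu^n_+},\qquad\phi^n_-=E^r_{\mu^n_-},
\]
whose graphs pass through the vertices of $P_n$. The map $\psi_n=\phi^n_+\circ(\phi^n_-)^{-1}$ fixes the second coordinates of the vertices, and it is a translation of length $\eps_n$ on each arc between them. So $(\mu^n_+,\mu^n_-)$ has defect at most $\eps_n$.

Put $k_n=\phi^n_+\circ h_n$. Taking inverses, we see that $(2(k_n)_*\lambda^n_-,2(k_n)_*\lambda^n_+)$ also has defect at most $\eps_n$.

\section{Proof of Theorems \ref{tm:quasi} and \ref{tm:general}}

\subsection{The conditions are necessary}

\begin{lemma}\label{lm:necessary}
A non-zero pair which has a realization satisfies (1) and (2). If the image is a quasicircle, it satisfies (3).
\end{lemma}

\begin{proof}
The conditions are invariant under homeomorphisms and scaling. By \eqref{eq:mess}, it is enough to check them for a non-zero pair $(\mu_+,\mu_-)$ such that $\phi=E^l_{\mu_+}=E^r_{\mu_-}$ is a homeomorphism. The assertion on (3) follows from (E2) and Section \ref{ssc:boxes}.

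If $i(\overline{xz},\mu)=0$, then by Lemma \ref{lm:shear} the map $\phi$ preserves $s(x,y,z,w)$ for all $y,w$. So $\phi$ is M\"obius and $\mu=0$. This proves (1).

Suppose now that a positive mass of leaves of, say, $\mu_+$ ends at $x$. Take affine coordinates with $x=\phi(x)=0$, and a compact set of these leaves of positive mass. The isometries on its two sides are M\"obius maps $A_1,A_2$ which fix $0$, lie below $\phi$ near $0$, and satisfy $A_1'(0)=e^mA_2'(0)$ with $m>0$. Hence
\[
\liminf_{t\to0^+}\log\frac{\phi(t)}{|\phi(-t)|}\ge m.
\]
Assume that a ray ending at $0$ has finite intersection with $\mu_-$. Choose a point on it beyond which this intersection is less than $m/2$. Let $z\ne0$ be an ideal point of the stratum of $\mu_-$ containing that point. Then $i(\overline{0z},\mu_-)<m/2$. Lemma \ref{lm:shear}, applied to $(0,t,z,-t)$, shows that the corresponding upper limit is less than $m$. This contradiction proves (2).
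\end{proof}

\subsection{No arc collapses}

In the rest of this section we use the notation of Section \ref{sc:approx}, with $\mu^n=\mu^n_++\mu^n_-$.

\begin{lemma}\label{lm:collapse}
If (1) holds, then for each box $B$ the sequences $L(h_nB)$ and $L(k_nB)$ are bounded.
\end{lemma}

\begin{proof}
By symmetry we only treat $h_n$. Suppose that $L(h_nB)\to\infty$ along a subsequence. Write $B=[a,b]\times[c,d]$, and fix $x\in(a,b)$ and $z\in(c,d)$. Let $K$ be the set of geodesics crossing $\overline{xz}$ whose endpoints are neither both in $[a,b]$ nor both in $[c,d]$. It is relatively compact, so $\mu^n(h_nK)\le M$ for some $M$.

The geodesic $g_n=h_n(\overline{xz})$ contains a segment, of length tending to infinity, which stays at bounded distance from the middle third of the core of $h_nB$. By averaging over this segment we find $p_n\in g_n$ such that, with lengths of arcs measured from $p_n$,
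\[
\eta_n:=|h_n[a,b]|+|h_n[c,d]|+2\int_{h_nK}e^{-d(p_n,\ell\cap g_n)}\,d\mu^n(\ell)\longrightarrow0.
\]

In this proof, normalize $\phi^n_\pm$ at $p_n$. The trajectory of $x_n=h_n(x)$ is first driven by leaves with shadow in $h_n[a,b]$, and stays in this arc meanwhile. It is then driven by leaves of $h_nK$, for a total time at most $M$. By \eqref{eq:shadow} and \eqref{eq:speed}, its speed at $y$ is then at most $|y-x_n|+2e^{-d(p_n,\ell\cap g_n)}$. Gronwall's inequality gives
\[
|\phi^n_\pm(x_n)-x_n|\le e^M\eta_n.
\]
The same holds at the antipodal point $h_n(z)$. By Lemma \ref{lm:two}, $\phi^n_\pm\to\id$ uniformly.

It follows that, for each $r>0$,
\begin{equation}\label{eq:nomass}
\mu^n\{\ell:|I_\ell|\ge r\}\longrightarrow0.
\end{equation}
Otherwise, by averaging over the circle, some point would lie in the middle halves of the shadows of a set of such leaves, all of one sign, with mass bounded below. The trajectory of this point has length tending to $0$. By \eqref{eq:speed}, each of these leaves would therefore drive it at speed at least $r/10$, which is impossible.

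Let $\alpha_n$ be the uniform probability measure on the geodesics through $p_n$ making an angle at least $\pi/4$ with $g_n$. For large $n$ it is supported in $h_nB^\perp$, and $i(\ell,\alpha_n)\le C|I_\ell|$. By \eqref{eq:nomass}, for each compact $K'\subset\cG$,
\begin{equation}\label{eq:zero}
\int_{h_nK'}i(\ell,\alpha_n)\,d\mu^n(\ell)\longrightarrow0.
\end{equation}
On the other hand, by (1), each geodesic of $B^\perp$ has a neighbourhood whose members cross all members of some relatively compact open set of positive $\lambda$-mass. Finitely many such neighbourhoods cover $B^\perp$. So there are $K'$ and $c>0$ such that, for large $n$, each geodesic of $h_nB^\perp$ crosses leaves of $h_nK'$ of $\mu^n$-mass at least $c$. Integrating against $\alpha_n$ contradicts \eqref{eq:zero}.
\end{proof}

\subsection{A uniform bound on the bending}

\begin{lemma}\label{lm:bounded}
If (3) holds, the sequence $\|\mu^n_+\|$ is bounded.
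\end{lemma}

\begin{proof}
Let $N$ bound the weights of the grids of all the pairs $(\mu^n_+,\mu^n_-)$, and fix $T>2N$. Suppose that $\|\mu^n_+\|\to\infty$ along a subsequence. As $\eps_n\to0$, there are segments of length tending to $0$ such that the set $X_n$ of leaves of $\mu^n_+$ crossing the $n$-th segment has mass tending to $T$. In suitable half-plane coordinates, the extreme leaves of $X_n$ are $\overline{0\infty}$ and $\overline{b_nc_n}$, where $0<b_n<c_n$, $b_n\to0$ and $c_n\to\infty$.

In this proof, normalize $\phi^n_+$ on the region adjacent to $\overline{0\infty}$ on the negative side. On the region just beyond $\overline{b_nc_n}$, it is an isometry $A_n$ converging to $y\mapsto e^Ty$. So the images of $[0,b_n]$ and $[c_n,\infty]$ shrink to $0$ and $\infty$. By (E1), we also have $\phi^n_+(1)\ge A_n(1)$ and $-1\le\phi^n_+(-1)<0$. Hence, for any $x_n\in[0,b_n]$ and $z_n\in[c_n,\infty]$, the quadruples $Q_n=(x_n,1,z_n,-1)$ satisfy
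\begin{equation}\label{eq:bigshear}
s(Q_n)\to0,\qquad\liminf s(\phi^n_+Q_n)\ge T.
\end{equation}

In the tree dual to $\mu^n_-$, the regions whose closures meet $[0,b_n]$ form a subtree, and so do those whose closures meet $[c_n,\infty]$. The edges of the shortest path between these subtrees are leaves separating the two arcs. They cross all of $X_n$, so their total mass is at most $N$. Choose $x_n$ and $z_n$ in the closures of the first and last regions of this path. Then $i(\overline{x_nz_n},\mu^n_-)\le N$.

At most four of the shears making up $\psi_n$ affect a given quadruple. So Lemma \ref{lm:shear} gives $s(\phi^n_+Q_n)\le s(Q_n)+2N+8\eps_n$, contradicting \eqref{eq:bigshear}.
\end{proof}

\subsection{Convergence of bending laminations}

\begin{proof}[Proof of Theorem \ref{tm:general}]
The first assertion is in Lemma \ref{lm:necessary}. Assume (1) and (2).

\textbf{1st step: the curve.} Move $P_n$ by an isometry so that $h_n$ and $k_n$ fix three given points. By Lemma \ref{lm:collapse}, no subsequence of $h_n$ or $k_n$ shrinks an arc to a point. The inverse maps are therefore equicontinuous. After extraction, $h_n^{-1}\to\pi_l$ and $k_n^{-1}\to\pi_r$ uniformly, where $\pi_l,\pi_r$ are continuous, monotone and of degree one.

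We may also assume that the lifted graphs of $\phi^n_+$ converge to a monotone curve. Let $\Gamma$ be its image in the torus. For $(y,y')\in\Gamma$ we have $\pi_l(y)=\pi_r(y')$, and we call this value $\pi(y,y')$. The map $\pi$ is onto, and constant on light-like segments. So $\Gamma$ is an achronal meridian which does not bound a light-like plane, and a light-like support plane touches it within a single fibre.

By (1), the endpoints of the leaves of $\lambda^n$ become dense. So, for large $n$, each arc on which $\psi_n$ is a translation contains at most one of the three fixed points. Hence $\psi_n\to\id$, and the graphs of $\phi^n_-$ also converge to $\Gamma$.

\textbf{2nd step: the bending.} Let $H\subset\HH^2$ be the complement of the closed half-planes bounded by the non-trivial fibres of $\pi_l$. It is open and convex. The set $\cG_H$ of geodesics meeting $H$ consists of those with endpoints in different fibres, and $\pi_l:\cG_H\to\cG$ is proper. Since $h_n^{-1}\to\pi_l$ uniformly, the $\mu^n_\pm$ are locally bounded on $\cG_H$. After extraction they converge there to measures $\mu_\pm$, and $(\pi_l)_*\mu_\pm=2\lambda_\pm$.

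For $p\in H$, let $A_{n,p}$ be the isometry of $\phi^n_+$ at $p$. Its graph touches that of $\phi^n_+$ from below, and $p$ is in the convex hull of the first coordinates of the contact points. Any limit of the corresponding planes thus supports $\Gamma$ and touches it in at least two fibres. It is therefore space-like, so the sequence $(A_{n,p})_n$ is bounded.

By (E3), after extraction, the earthquakes converge on $H$ to a left earthquake with measure $\mu_+$. Its isometry $A$ at a point $p$ touches $\Gamma$ from below, with $p\in S_A$. So it is the earthquake of Section \ref{ssc:hulls}, and $\mu_+$ is twice the measure of the future bending lines with endpoints in different fibres. The same argument applies to $\mu_-$. Thus $\pi$ sends the bending laminations to $\lambda_\pm$. Since $\lambda\ne0$, $CH(\Gamma)$ has non-empty interior.

\textbf{3rd step: the fibres.} The fibre $\Gamma_x=\pi^{-1}(x)$ is a monotone arc joining two opposite corners $P,Q$ of the rectangle $\pi_l^{-1}(x)\times\pi_r^{-1}(x)$. If the rectangle is degenerate, $\Gamma_x$ is a point or a light-like segment. Suppose that it is not, and let $\Pi$ be a time-like plane through $P$ and $Q$.

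The plane $\Pi$ separates $\Gamma_x\setminus\{P,Q\}$ from $\Gamma\setminus\Gamma_x$. So $\Pi\cap CH(\Gamma)$ is two-dimensional, and has an extreme point $\xi$ other than $P$ and $Q$. Since $\xi$ is not on the segment $PQ$, each support plane at $\xi$ touches $\Gamma$ on both sides of $\Pi$, and is therefore space-like. Being extreme in the section, $\xi$ is not interior to a face. It thus lies on a bending line, which crosses $\Pi$. Crossing $\Pi$ is an open condition, so the bending lines which do so have positive mass. Their images under $\pi$ end at $x$.

By (2), a ray ending at $x$ has infinite intersection with $\lambda_+$ or $\lambda_-$. This lamination has nested leaves $\ell_j$ around $x$, shrinking to $x$, such that the mass between $\ell_1$ and $\ell_j$ tends to infinity. They come from bending lines whose endpoints converge to $P$ and $Q$. By (E1), the M\"obius maps of the support planes along these lines diverge. So a subsequence of these planes converges to a light-like support plane through $P$ and $Q$. Its contact set is connected and contained in $\Gamma_x$, hence equal to $\Gamma_x$. Therefore $\Gamma_x$ is a sawtooth.
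\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:quasi}]
Necessity is Lemma \ref{lm:necessary}. Assume (1), (2) and (3), and follow the preceding proof. The maps $\phi^n_+$ fix three points, and they are uniformly quasi-symmetric by Lemma \ref{lm:bounded} and (E2). So $\Gamma$ is a quasicircle. It has no light-like segment, hence $\pi$ is a homeomorphism, and $u=\pi^{-1}$ realizes the pair.
\end{proof}

\section{Proof of Theorem \ref{tm:param}}

\subsection{The displacement of a bounded earthquake}

For a measure $\mu$ on $\cG$, put
\[
F_\mu(p)=\int_\cG e^{-2d(p,\ell)}\,d\mu(\ell).
\]
Clearly $F_\mu(p)\le e^{2d(p,p')}F_\mu(p')$. The geodesics meeting a ball of radius $R$ have mass at most $Ce^R\|\mu\|$, so $F_\mu\le C\|\mu\|$.

\begin{lemma}\label{lm:displacement}
Let $\phi$ be a left or right earthquake along $\mu$, normalized at $p$, with $\|\mu\|\le M$. Put $\delta_\ell(x)=\dist(x,\partial I_\ell)/|I_\ell|$ if $x\in I_\ell$, and $\delta_\ell(x)=0$ otherwise. Then
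\[
c\int|I_\ell|\,\delta_\ell(x)^{1/\beta}\,d\mu(\ell)\le|\phi(x)-x|\le C\int|I_\ell|\,\delta_\ell(x)^{\beta}\,d\mu(\ell),
\]
where $c$, $C$ and $\beta\in(0,1)$ depend only on $M$.
\end{lemma}

\begin{proof}
Suppose first that $\mu$ has finitely many leaves. While the trajectory of $x$ is driven by $\ell$, its position $y$ is the image of $x$ under a normalized earthquake of norm at most $M$ which fixes the ends of $I_\ell$. By \eqref{eq:holder},
\[
c\,\delta_\ell(x)^{1/\beta}\le\delta_\ell(y)\le C\,\delta_\ell(x)^\beta.
\]
By \eqref{eq:speed}, the speed is between $\frac12|I_\ell|\delta_\ell(y)$ and $|I_\ell|\delta_\ell(y)$. Integrating over time gives the result.

In general, approximate $\mu$ by finite laminations of uniformly bounded norm carried by its leaves, and use (E3). The integrals converge because, by \eqref{eq:shadow}, the leaves crossing the ray from $p$ to $x$ beyond distance $R$ contribute $O(e^{-\beta R})$, uniformly.
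\end{proof}

When the left and right earthquakes agree, the leaves crossing any one geodesic through $p$ control the whole integral $F_\mu(p)$.

\begin{lemma}\label{lm:local}
Let $(\mu_+,\mu_-)$ have defect $0$, with $\|\mu\|\le M$. For every geodesic $g$ and every $p\in g$,
\[
F_\mu(p)\le C(M)\int_{\{\ell\text{ crosses }g\}}e^{-(1-\beta)d(p,\ell)-\beta d(p,\ell\cap g)}\,d\mu(\ell).
\]
\end{lemma}

\begin{proof}
Let $\Delta=(\phi_+-\id)+(\id-\phi_-)$ be as in Lemma \ref{lm:two}. Integrating the lower bound of Lemma \ref{lm:displacement} over the circle gives
\[
F_\mu(p)\le C\int|I_\ell|^2\,d\mu(\ell)\le C\max\Delta.
\]
The endpoints $x,z$ of $g$ are antipodal, so by \eqref{eq:holder} their images under $\phi_-$ are a definite distance apart. Lemma \ref{lm:two} yields $\max\Delta\le C(\Delta(x)+\Delta(z))$. A leaf whose shadow contains $x$ or $z$ crosses $g$. We conclude with the upper bound of Lemma \ref{lm:displacement} and with \eqref{eq:shadow}.
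\end{proof}

\subsection{Extremal length controls cross-ratios}

\begin{prop}\label{pr:ext}
Let $B$ be a box with core $\sigma$ and $L(B)\ge L_0>0$.
\begin{enumerate}
\item[(a)] For any Radon measure $\mu$ on $\cG$, we have $\Ext_\mu(B^\perp)\le C(L_0)\min_\sigma F_\mu$.
\item[(b)] If $(\mu_+,\mu_-)$ has defect $0$ and $\|\mu\|\le M$, then $\int_\sigma F_\mu\le C(M,L_0)\Ext_\mu(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Given $p\in\sigma$, take a subsegment of $\sigma$ of length $\min(L_0,1)$ containing $p$. Let $\alpha$ be the uniform probability measure on the geodesics perpendicular to it. They belong to $B^\perp$. If one of them crosses $\ell$, it has an endpoint in the shadow $I_\ell$ seen from $p$. Thus $i(\ell,\alpha)\le C|I_\ell|\le Ce^{-d(p,\ell)}$, and $\Ext_\mu(B^\perp)\le CF_\mu(p)$.

(b) Put $S=\int_\sigma F_\mu<\infty$ and $\rho(\ell)=e^{-d(\sigma,\ell)}$. Since $\rho(\ell)^2\le C\int_\sigma e^{-2d(p,\ell)}dp$, we have $\int\rho^2d\mu\le CS$.

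Let $g\in B$. Each $p\in\sigma$ is at bounded distance from $g$, so the inequality of Lemma \ref{lm:local} holds at $p$ with a larger constant. For any point $q\in\ell$,
\[
\int_\sigma e^{-\beta d(p,q)}\,dp\le Ce^{-\beta d(\sigma,q)}\le C\rho(\ell)^\beta,
\]
because $\cosh d(p,q)\ge\cosh d(p,q')\cosh d(q',q)$, where $q'$ is the point of $\sigma$ closest to $q$. Integrating that inequality of Lemma \ref{lm:local} over $\sigma$ therefore gives
\[
S\le C\int_{\{\ell\text{ crosses }g\}}\rho\,d\mu .
\]
Now average over $g$ with respect to any probability measure $\alpha$ on $B$. By the Cauchy--Schwarz inequality,
\[
S\le C\int\rho(\ell)\,i(\ell,\alpha)\,d\mu(\ell)\le CS^{1/2}\left(\int i(\ell,\alpha)^2\,d\mu(\ell)\right)^{1/2}.
\]
Taking the infimum over $\alpha$ proves (b).
\end{proof}

\subsection{Balanced pairs}

\begin{lemma}\label{lm:balanced}
A bounded balanced pair satisfies (1), (2) and (3).
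\end{lemma}

\begin{proof}
Condition (3) follows from boundedness. If $i(g,\lambda)=0$, then $\Ext_\lambda(B)=0$ for any symmetric box containing $g$. This gives (1).

Suppose that (2) fails at the point $0$ of the upper half-plane model. Let $p_t$ be the point at height $e^{-t}$ above $0$. With $\kappa=1+\sqrt2$, the boxes
\[
B_t=\{|y|\le e^{-t}/\kappa\}\times\{|y|\ge\kappa e^{-t}\}
\]
are symmetric. For large $t$, a fixed positive mass of leaves ending at $0$ crosses every geodesic of $B_t^\perp$. So $\Ext_\lambda(B_t^\perp)$ is bounded below. We reach a contradiction by showing that $\liminf_{t\to\infty}\Ext_\lambda(B_t)=0$.

For $T\ge1$, let $\alpha_{t,T}$ be the law of the geodesic with endpoints $e^{-t\pm\tau}$, where $\tau$ is uniform in $[T,2T]$. It is supported in $B_t$. A leaf with $i(\ell,\alpha_{t,T})>0$ has an endpoint $e^{-v}$ with $|v-t|\le2T$.

The leaves joining $(0,1]$ to $[-\infty,0]$ have finite total mass. Indeed, those ending at $0$ have finite mass by boundedness, and the others cross the ray from $p_0$ to $0$ or lie in a compact set. For fixed $T$, their contribution to $\int i(\ell,\alpha_{t,T})^2d\lambda$ thus tends to $0$ as $t\to\infty$.

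Consider now a leaf $\ell$ with endpoints $e^{-v},e^{-v'}$, and put $r=|v-v'|$. Then $i(\ell,\alpha_{t,T})\le\min(1,2r/T)$, and it vanishes for $t$ outside a set of length $8T$. Fix an integer $N$ and let $S\ge2^N$. If $v$ or $v'$ is in $[0,3S]$, then
\[
\sum_{j=0}^{N-1}\int_S^{2S}i(\ell,\alpha_{t,2^j})^2\,dt\le C\min(r^2,r,2^N)\le C\int_{-S}^{4S}e^{-2d(p_t,\ell)}\,dt.
\]
The last inequality holds because $e^{-d(p_t,\ell)}\ge c\min(r,1)$ when $t$ is within distance $1$ of the interval between $v$ and $v'$. If neither $v$ nor $v'$ is in $[0,3S]$, the left side is zero. Integrate over $\ell$, divide by $S$ and let $S\to\infty$. We obtain
\[
N\liminf_{t\to\infty}\Ext_\lambda(B_t)\le C\sup F_\lambda,
\]
with $C$ independent of $N$. Since $N$ is arbitrary, the lower limit is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:param}]
Suppose that $u=(h,k)$ realizes the pair and that its image is a quasicircle. By \eqref{eq:mess} and (E2), the pair $\mu_\pm=2h_*\lambda_\pm$ is bounded and has defect $0$. Extremal length only involves crossings, so $\Ext_\mu(hB)=2\Ext_\lambda(B)$ for every box $B$.

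Assume first that $h$ is quasi-symmetric. Then $\lambda_\pm$ are bounded. For symmetric $B$, both $L(hB)$ and $L(hB^\perp)$ are bounded below. Apply Proposition \ref{pr:ext} to $hB$ and to $hB^\perp$. It shows that $\Ext_\mu(hB)$ and $\Ext_\mu(hB^\perp)$ are both comparable to $F_\mu(p)>0$, where $p$ is the center of $hB$. So the pair is balanced.

Conversely, let the pair be bounded and balanced. By Lemma \ref{lm:balanced} and Theorem \ref{tm:quasi}, it has a realization whose image is a quasicircle. Let $(h,k)$ be any such realization. If $B$ is symmetric and $L(hB)\ge1$, Proposition \ref{pr:ext} gives
\[
L(hB)\,\Ext_\lambda(B^\perp)\le C\,\Ext_\lambda(B)\le C'\,\Ext_\lambda(B^\perp).
\]
Since $0<\Ext_\lambda(B^\perp)<\infty$, we get $L(hB)\le C'$. So $h$ is quasi-symmetric, and so is $k=(kh^{-1})\circ h$.
\end{proof}

\section{Earthquakes}

\begin{proof}[Proof of Theorem \ref{tm:earthquakes}]
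The inverse of a left earthquake is the right earthquake along the image lamination. So $\cE^r(\lambda_-)$ is the inverse of $\cE^l(\lambda_-)$. The class of a quasi-symmetric map $h$ is therefore fixed by $\cE^l(\lambda_-)\circ\cE^l(\lambda_+)$ if and only if $E^l_{h_*\lambda_+}=E^r_{h_*\lambda_-}$, up to a M\"obius map. By \eqref{eq:mess} and (E2), this says that $(h,E^l_{h_*\lambda_+}\circ h)$ is a parameterized quasicircle realizing $(\lambda_+/2,\lambda_-/2)$. Being balanced is invariant under scaling, so Theorem \ref{tm:param} concludes the proof.
\end{proof}

\section{Examples}\label{sc:examples}

\subsection{Pairs that strongly fill}

Let $(\lambda_+,\lambda_-)$ be bounded and strongly fill, and let $B$ be symmetric. Proposition \ref{pr:ext}(a) gives $\Ext_\lambda(B)\le C\|\lambda\|$. Let $K$ be the set of leaves meeting a ball of large fixed radius about the center of $B$. Each geodesic of $B$ crosses leaves of $K$ of mass at least $1$. For any probability measure $\alpha$ on $B$, we thus have
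\[
1\le\left(\int_Ki(\ell,\alpha)\,d\lambda\right)^2\le\lambda(K)\int i(\ell,\alpha)^2\,d\lambda.
\]
As $\lambda(K)$ is bounded independently of $B$, the pair is balanced. So Theorems \ref{tm:earthquakes} and \ref{tm:param} contain the two main theorems of \cite{MS}.

The non-realizable pair of \cite[Section 6.2]{MS} is explained by condition (2). It has an atomic leaf whose endpoints are surrounded by only a finite mass.

\subsection{Pairs of finite mass}

If $\lambda(\cG)<\infty$, then (3) is automatic. So a non-zero pair of finite mass is the bending pair of a quasicircle if and only if it satisfies (1) and no ideal point is the endpoint of a positive mass of leaves. Such a pair never strongly fills. An example is given by the horizontal and vertical chords of the Klein disk, with Lebesgue measure.

Let $(h,k)$ realize such a pair, with image a quasicircle. Then $(h_*\lambda_+,h_*\lambda_-)$ is balanced. Its image under a homeomorphism which is not quasi-symmetric is still bounded and satisfies (1), (2) and (3). By the last assertion of Theorem \ref{tm:param}, this image is not balanced. So Theorems \ref{tm:param} and \ref{tm:quasi} describe different classes, even among bounded pairs.

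\subsection{Light-like segments cannot be avoided}\label{ssc:fan}

Let $\nu:[0,\infty)\to[0,\infty)$ be a $C^1$ homeomorphism with bounded derivative. Let $2\lambda_+$ be the measure $dm$ on the geodesics from $m\in\R$ to $\infty$. Let $2\lambda_-$ be the measure $d\nu(m)$ on the geodesics from $-m$ to $m$, for $m>0$. This pair satisfies (1) and (2).

\begin{prop}
This pair has a realization if and only if $\int_0^\infty e^{(\nu(m)-m)/2}\,dm=\infty$.
\end{prop}

\begin{proof}
Let $(h,\phi\circ h)$ be a realization with $h(\infty)=\phi(\infty)=\infty$. As $\phi$ is a left earthquake along vertical lines, we may assume that $\phi'(h(m))=e^m$. For $m>0$, put $x_\pm=h(\pm m)$, and let $A_m$ be the isometry of the right earthquake on $\overline{x_-x_+}$. Its graph is tangent to that of $\phi$ at $x_\pm$, and it has no pole between these points. Writing $A_m'(y)=a^2/(b-y)^2$ with $a>0$, we get
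\begin{equation}\label{eq:pole}
b-x_\pm=ae^{\mp m/2}.
\end{equation}

The map $m\mapsto A_m$ is $C^1$, since $A_m^{-1}\dot A_m$ is the infinitesimal translation along $\overline{x_-x_+}$ with derivative $\mp\dot\nu$ at $x_\pm$. By \eqref{eq:pole}, $x_\pm$ are $C^1$ too. Differentiating $\log A_m'(x_\pm)=\pm m$ gives $\dot x_\pm=\pm\frac a2e^{\mp m/2}(1+\dot\nu)$. With $W=x_+-x_-=2a\sinh(m/2)$, this reads
\begin{equation}\label{eq:ode}
\frac{\dot W}{W}=\frac{1+\dot\nu}{2}\coth\frac m2,\qquad \dot x_+=\frac{\dot W}{1+e^m}.
\end{equation}
For $m\ge1$, it follows that $\dot x_+$ is comparable to $e^{(\nu(m)-m)/2}$. Since $x_+\to\infty$, the integral diverges.

Conversely, suppose that the integral diverges. Take a positive solution $W$ of \eqref{eq:ode}; it tends to $0$ at $0$. Define $x_+$ by \eqref{eq:ode} and $x_+(0)=0$, and set
\[
x_-=x_+-W,\qquad h(\pm m)=x_\pm,\qquad\phi(x_\pm)=-x_\mp.
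\]
Then $h$ and $\phi$ are homeomorphisms of $\R$, and $\phi'(h(m))=e^m$. So $\phi=E^l_{2h_*\lambda_+}$. Define $A_m$ by \eqref{eq:pole} and $A_m(x_+)=\phi(x_+)$. Both $A_m$ and $\phi$ increase by $W$ between $x_-$ and $x_+$, so their graphs are tangent at both points. Hence $A_m^{-1}\dot A_m$ vanishes at $x_\pm$, and by the computation above its derivative there is $\mp\dot\nu$. Thus $\phi=E^r_{2h_*\lambda_-}$, and \eqref{eq:mess} holds.
\end{proof}

Take $\nu(m)=m-\log(1+m^2)$. Up to a homeomorphism, multiplying both laminations by $t>0$ replaces $\nu(m)$ by $t\nu(m/t)$. The integrand becomes $(1+m^2/t^2)^{-t/2}$. So $(t\lambda_+,t\lambda_-)$ is the bending pair of an acausal meridian if and only if $t\le1$. For $t>1$, the meridian given by Theorem \ref{tm:general} must contain a light-like segment.

\begin{thebibliography}{DMS20}

\bibitem[AP16]{AP} N. Albin and P. Poggi-Corradini, \emph{Minimal subfamilies and the probabilistic interpretation for modulus on graphs}, arXiv:1605.08462.

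\bibitem[ADS15]{ADS} L. Ambrosio, S. Di Marino and G. Savar\'e, \emph{On the duality between $p$-modulus and probability measures}, J. Eur. Math. Soc. 17 (2015).

\bibitem[BB09]{BB} R. Benedetti and F. Bonsante, \emph{Canonical Wick rotations in 3-dimensional gravity}, Mem. Amer. Math. Soc. 198 (2009).

\bibitem[BO04]{BO} F. Bonahon and J.-P. Otal, \emph{Laminations mesur\'ees de plissage des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 160 (2004).

\bibitem[BoS18]{BoS} F. Bonahon and D. \v Sari\'c, \emph{A Thurston boundary for infinite-dimensional Teichm\"uller spaces}, arXiv:1805.05997.

\bibitem[BS12]{BS} F. Bonsante and J.-M. Schlenker, \emph{Fixed points of compositions of earthquakes}, Duke Math. J. 161 (2012).

\bibitem[BSe20]{BSe} F. Bonsante and A. Seppi, \emph{Anti-de Sitter geometry and Teichm\"uller theory}, in: In the tradition of Thurston, Springer, 2020; arXiv:2004.14414.

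\bibitem[DMS20]{DMS} J. Danciger, S. Maloni and J.-M. Schlenker, \emph{Polyhedra inscribed in a quadric}, Invent. Math. 221 (2020).

\bibitem[DiS23]{DiS} F. Diaf and A. Seppi, \emph{The Anti-de Sitter proof of Thurston's earthquake theorem}, arXiv:2306.03631.

\bibitem[DuS24]{DuS} B. Dular and J.-M. Schlenker, \emph{Convex co-compact hyperbolic manifolds are determined by their pleating lamination}, preprint, 2024.

\bibitem[EM87]{EM} D. B. A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111, 1987.

\bibitem[GHL02]{GHL} F. Gardiner, J. Hu and N. Lakic, \emph{Earthquake curves}, Contemp. Math. 311 (2002).

\bibitem[HS95]{HS} Z.-X. He and O. Schramm, \emph{Hyperbolic and parabolic packings}, Discrete Comput. Geom. 14 (1995).

\bibitem[MS20]{MS} L. Merlin and J.-M. Schlenker, \emph{Bending laminations on convex hulls of anti-de Sitter quasicircles}, arXiv:2006.13470.

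\bibitem[Mes07]{Mess} G. Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata 126 (2007).

\bibitem[PSS26]{PSS} R. Prosanov, J.-M. Schlenker and G. A. Smith, \emph{On $(2,1)$-dimensional anti-de Sitter spacetimes with convex boundary}, arXiv:2610.05506.

\bibitem[SS26]{SS} N. Sagman and D. \v Sari\'c, \emph{Holomorphic realizations of pairs of foliations on Riemann surfaces}, arXiv:2609.12217.

\bibitem[Sar06]{Sa1} D. \v Sari\'c, \emph{Real and complex earthquakes}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem[Sar08]{Sa2} D. \v Sari\'c, \emph{Bounded earthquakes}, Proc. Amer. Math. Soc. 136 (2008); arXiv:math/0610331.

\bibitem[Thu86]{Th} W. P. Thurston, \emph{Earthquakes in two-dimensional hyperbolic geometry}, London Math. Soc. Lecture Note Ser. 112, 1986.

\end{thebibliography}

\end{document}
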